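\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\vep}{\varepsilon}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\cid}{\stackrel{d}{\rightarrow}}

\begin{document}

\title[A short proof for the maximum interpoint distance]
{A short proof of the Gumbel law for the maximum interpoint distance
in high dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Heiny and Kleemann showed that the largest distance among $p$ independent
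points in $\R^n$ with iid coordinates has a Gumbel limit as $n,p\to\infty$,
and that the same holds for a class of dependent random walks. We give a short
proof of both theorems, for all of their moment conditions and growth rates,
and correct a sign in one centering sequence. The only limit theorem we quote
is the one-dimensional Berry--Esseen inequality. The dependence is controlled
by a moment of order $1+\vep$ of a conditional exceedance probability, and a
Chernoff bound suffices to estimate this moment. The argument needs no upper
bound on the kurtosis of the coordinates, which confirms an expectation of
Heiny, Jiang, Pham and Qi.
\end{abstract}
\keywords{Interpoint distance, high dimension, Gumbel distribution,
fractional moment, exponential tilting}
\subjclass{Primary 60G70; Secondary 60G50, 60F10}
\maketitle

\section{Introduction}\label{sec:intro}

This paper concerns the limit law of the diameter
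\[
  M_{n,p}:=\max_{1\le i<j\le p}\|\x_i-\x_j\|_2
\]
of a sample of independent and identically distributed (iid) points
$\x_1,\ldots,\x_p$ in $\R^n$.

In fixed dimension the answer depends on the outer part of the distribution.
Mayer and Molchanov \cite{MM} found Weibull limits for points in a ball.
Gumbel limits were found by Matthews and Rukhin \cite{MR} for normal points,
and by Jammalamadaka and Janson \cite{JJ} for a large class of spherically
symmetric laws.

When $n$ grows with $p$ and the coordinates are iid copies of a standardized
variable $X$, each squared distance is a random walk, and the problem becomes
one of moderate deviations. Tang, Lu and Xie \cite{TLX} obtained a Gumbel
limit for subexponential $X$; see Yan and Feng \cite{YF} for dependent
coordinates. Heiny and Kleemann \cite{HK} obtained it for $\E[X^4]\le5$ under
four sets of conditions, which range from polynomial moments and polynomial
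$p$ to $\log p=o(n^{1/2})$. Their proof treats the four cases in turn. It
combines the Chen--Stein method \cite{AGG} with Zaitsev's multivariate
Gaussian approximation \cite{Z}, the Fuk--Nagaev inequality, large deviation
theorems of Cram\'er and Linnik type, and bivariate normal tail asymptotics.

Heiny, Jiang, Pham and Qi \cite[Proposition~3.1]{HJPQ} recently took a second
route, on which the assumption $\E[X^4]\le5$ is not needed. They analyze the
Gaussian field with the same covariances by a truncated Chen--Stein argument,
and then apply high-dimensional central limit theorems. This requires more
moments or a smaller $p$ than in \cite{HK}, for example $\log p=o(n^{1/5})$
for sub-Gaussian $X$. They state in \cite[Remark~3.1(b)]{HJPQ} that they expect
the bound on $\E[X^4]$ to be removable under the original assumptions as well.
Comparison with that Gaussian field cannot cover the whole range, since the
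skewness enters the centering once $\log p$ is of order $n^{1/3}$.

\subsection{Objective and structure of this paper}
Our aim is one elementary proof for the whole range of \cite{HK}. The
simplification lies in the treatment of two distances with a common endpoint.
We never estimate the probability that both are large. We use instead a moment
of order $1+\vep$ of the probability that one distance is large, conditionally
on an endpoint. A Chernoff bound controls this moment with a power of $p$ to
spare. As a result, no multivariate approximation is needed, and the value
$\E[X^4]=5$ plays no role.

The individual devices have precedents. The tail of a single walk is computed
by Cram\'er's change of measure \cite{C}, in the manner of Bahadur and Ranga
Rao \cite{BR}, after a truncation as in Linnik \cite{L} and Shao and Zhou
\cite{SZ}. The telescoping argument in Lemma~\ref{lem:poisson} is a special
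case of that of Isaev, Rodionov, Zhang and Zhukovskii
\cite[Theorem~2.1]{IRZZ}, and for $\vep=1$ the lemma gives the condition of
Silverman and Brown \cite{SB}. Conditioning on the shared vector is familiar
from work on sample correlations \cite{J}. Replacing a divergent second moment
by a moment of order $1+\vep$ is familiar from multiplicative cascades
\cite{KP}. Our contribution is to combine these devices through the estimate
in Section~\ref{sec:A2}. Everything is proved here except the Berry--Esseen
inequality.

Section~\ref{sec:main} states the results for distances
(Theorem~\ref{thm:interpoint}) and for random walks (Theorem~\ref{thm:walk}).
Section~\ref{sec:proof} proves the second of these, and
Section~\ref{sec:rest} deduces the first. The two general tools are in the
Appendix.

\subsection{Notation}
Limits are taken as $n\to\infty$, estimates are meant for large $n$, and
$\cid$ stands for convergence in distribution. We put $a\wedge b=\min(a,b)$
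and $\log^+t=\log\max(t,1)$. The letters $c,C$ denote positive constants
independent of $n$, and $\Phi$ is the standard normal distribution function.
Throughout, $G$ is a standard Gumbel variable, so that
$\P(G\le x)=\exp(-\e^{-x})$.

\section{Main results: convergence of the maximum}\label{sec:main}

\subsection{Maximum interpoint distance}
Let $(X_{il})_{i,l\ge1}$ be iid copies of a random variable $X$, and let
$\x_i=(X_{i1},\ldots,X_{in})^\top$. Let $p=p_n\to\infty$ and
$\tilde p:=p(p-1)/2$. For $y\in\R$ put
\begin{equation}\label{eq:dn}
  d_{n,1}:=\sqrt{2\log\tilde p}
   -\frac{\log\log\tilde p+\log4\pi}{2\sqrt{2\log\tilde p}}\,,
  \qquad
  d_n^{(y)}:=d_{n,1}+\frac{y\log\tilde p}{3\sqrt n}\,.
\end{equation}
We work under either of two conditions.
\begin{enumerate}
\item[(B1)] For some $s>2$, we have $\E[|X|^{2s}(\log^+|X|)^{s/2}]<\infty$ and
  $p=O(n^{(s-2)/4})$.
\item[(B2)] For some $\eta>0$ and $0<r\le2/3$, we have
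  $\E[\exp(\eta|X|^{2r})]<\infty$ and $\log p=o(n^{r/(2-r)})$.
\end{enumerate}

\begin{theorem}\label{thm:interpoint}
Suppose that $\E[X]=0$, $\E[X^2]=1$, and that {\rm(B1)} or {\rm(B2)} holds.
Under {\rm(B2)} with $r>1/2$ let
\[
  \kappa:=\frac{\E[X^6]+9\E[X^4]-10(\E[X^3])^2-10}{\sqrt2\,(\E[X^4]+1)^{3/2}}\,,
\]
and let $\kappa:=0$ otherwise. Then, with $d_n:=d_n^{(\kappa)}$,
\[
  d_n\bigg(\frac{M_{n,p}^2-2n}{\sqrt{2n(\E[X^4]+1)}}-d_n\bigg)\cid G\,.
\]
\end{theorem}

\begin{remark}\label{rem:compare}
(1) All four cases of \cite[Theorem~2.1]{HK} are included. The first two are
(B1) and (B2) with the additional requirements $\E[X^4]\le5$ and $\E[X^4]<5$,
respectively. The other two concern $\E[X^4]=5$. One assumes
$\E[\exp(\eta|X|^{2r})]<\infty$ for some $r\ge1/2$ and
$\log p=o(n^{1/(3+2/r)})$. The other assumes that $X$ is bounded and
$\log p=o(n^{1/3})$. Both imply (B2) with $r=1/2$.

(2) In the arXiv text of \cite{HK}, the last term of $d_n^{(y)}$ has a minus
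sign. This is a misprint, which affects only (B2) with $r>1/2$; the plus sign
is the one that agrees with \cite[Remark~2.6]{HK}. The statement with the minus
sign is true if and only if $\kappa(\log p)^{3/2}/\sqrt n\to0$, and it then
follows from Theorem~\ref{thm:interpoint}.

(3) The rate in (B1) can be relaxed to $p=O(n^{(s-2)/2})$. Parts (2) and (3)
are proved in Section~\ref{sec:remproof}.
\end{remark}

\subsection{Maximum of dependent random walks}
Now let the law of $X$ be arbitrary. Let $f:\R^2\to\R$ be symmetric and
measurable, with $0<\Var(f(X_{11},X_{21}))<\infty$. For $i\ne j$ put
\[
  Z_{ijl}:=\frac{f(X_{il},X_{jl})-\E[f(X_{11},X_{21})]}
                {\sqrt{\Var(f(X_{11},X_{21}))}}\,,\qquad
  T_{ij}:=\frac1{\sqrt n}\sum_{l=1}^nZ_{ijl}\,,
\]
and write $Z:=Z_{121}$. Given $X_{11}$, the variables $Z_{121}$ and $Z_{131}$
are iid. Two walks with one common index therefore have correlation
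\begin{equation}\label{eq:rho}
  \rho:=\E[Z_{121}Z_{131}]=\E\big[(\E[Z\mid X_{11}])^2\big]\ge0\,.
\end{equation}
The counterparts of (B1) and (B2) are as follows.
\begin{enumerate}
\item[(C1)] For some $s>2$, we have $\E[|Z|^{s}(\log^+|Z|)^{s/2}]<\infty$ and
  $p=O(n^{(s-2)/4})$.
\item[(C2)] For some $\eta>0$ and $0<r\le2/3$, we have
  $\E[\exp(\eta|Z|^{r})]<\infty$ and $\log p=o(n^{r/(2-r)})$.
\end{enumerate}

\begin{theorem}\label{thm:walk}
Suppose that $\rho<1/2$ and that {\rm(C1)} or {\rm(C2)} holds. Let
$\kappa:=\E[Z^3]$ under {\rm(C2)} with $r>1/2$, and let $\kappa:=0$ otherwise.
Then, with $d_n:=d_n^{(\kappa)}$,
\[
  \max_{1\le i<j\le p}d_n(T_{ij}-d_n)\cid G\,.
\]
\end{theorem}

As in Remark~\ref{rem:compare}, and with the same correction of sign, this
contains the four cases of \cite[Theorem~2.4]{HK}, all of which have
$\rho\le1/3$. For Gaussian fields, the Gumbel law for every $\rho<1/2$ is due
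to \cite[Theorem~2.1]{HJPQ}. The value $\rho=1/2$ has to be excluded: the
choice $f(x,y)=x+y$ with normal $X$ gives a different limit law
\cite[Theorem~2.3]{HJPQ}.

\section{Proof of Theorem \ref{thm:walk}}\label{sec:proof}

\subsection{Preliminaries}
Fix $x\in\R$ and set
\[
  u:=d_n+\frac{x}{d_n}\,,\qquad \theta:=\frac u{\sqrt n}\,,\qquad
  h:=\frac{\kappa\log\tilde p}{3\sqrt n}\,.
\]
We must show that $\P(\max_{i<j}T_{ij}\le u)\to\exp(-\e^{-x})$. Both conditions
give $\log p=o(\sqrt n)$. Hence $h\to0$, $u=\sqrt{2\log\tilde p}+o(1)$ and
$n\theta^2=u^2\sim4\log p$. The next lemma is the only place where (C1) and
(C2) are treated separately.

\begin{lemma}\label{lem:trunc}
Let $q:=s\wedge3$ under {\rm(C1)}. Under {\rm(C2)}, let $q:=3$ if $r\le1/2$ and
$q:=4$ if $r>1/2$. Then $n\theta^q\to0$. Moreover, there are levels
$\tau=\tau_n\ge1/\theta$ and a random variable $H\ge1$, not depending on $n$,
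such that
\begin{equation}\label{eq:trunc}
  \P\Big(\max_{i<j\le p,\ l\le n}Z_{ijl}>\tau\Big)\to0\,,\qquad
  \e^{\theta(Z\wedge\tau)}\le H\,,\qquad \E[|ZH|^q]<\infty\,.
\end{equation}
\end{lemma}

\begin{proof}
For the first claim in \eqref{eq:trunc} it is enough that
$np^2\,\P(Z>\tau)\to0$.

Under (C1) we have $\theta^2=O(n^{-1}\log n)$, so $n\theta^q\to0$. Take
$\tau=1/\theta$ and $H=\e$. Then $\tau^2\log\tau\ge cn$, and so
\begin{equation}\label{eq:markov}
  \P(Z>\tau)\le
  \frac{\E[|Z|^s(\log^+|Z|)^{s/2}\mathbf 1_{\{Z>\tau\}}]}{(\tau^2\log\tau)^{s/2}}
  =o(n^{-s/2})\,,
\end{equation}
while $np^2=O(n^{s/2})$.

Under (C2) we have $\theta=o(n^{-(1-r)/(2-r)})$ and $(1-r)/(2-r)\ge1/q$, so
$n\theta^q\to0$. Define $\tau$ by $\theta\tau^{1-r}=\eta/5$. Then
$\tau^r/n^{r/(2-r)}\to\infty$. It follows that
$\theta\tau=\eta\tau^r/5\ge1$ and
$np^2\,\P(Z>\tau)\le Cnp^2\e^{-\eta\tau^r}\to0$. Since
$Z\wedge\tau\le\tau^{1-r}|Z|^r$ and $q\le4$, we may take
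$H=\exp(\eta|Z|^r/5)$.
\end{proof}

By \eqref{eq:trunc}, we may replace the $T_{ij}$ by the truncated walks
\[
  S_{ij}:=\frac1{\sqrt n}\sum_{l=1}^nY_{ijl}\,,\qquad
  Y_{ijl}:=Z_{ijl}\wedge\tau\,.
\]
Write $S:=S_{12}$ and $\Pi:=\P(S>u\mid\x_1)$. Lemma~\ref{lem:poisson}, applied
to the events $\{S_{ij}>u\}$, reduces the theorem to two assertions:
\begin{enumerate}
\item[(A1)] $\tilde p\,\P(S>u)\to\e^{-x}$;
\item[(A2)] $p^{2+\vep}\,\E[\Pi^{1+\vep}]\to0$ for some $\vep\in(0,1]$.
\end{enumerate}

Both will be derived from the variable $W:=\e^{\theta Y}$, where
$Y:=Z\wedge\tau$. For $k\in\{0,1,2\}$,
\[
  \Big|(\theta Y)^kW-\sum_{k\le j<q}\frac{(\theta Z)^j}{(j-k)!}\Big|
  \le5\,|\theta Z|^qH\,.
\]
Indeed, if $|\theta Z|\le1$, then $Y=Z$ and the difference is a tail of the
exponential series. If $|\theta Z|>1$, then each of the at most five terms on
the left is bounded in absolute value by $|\theta Z|^qH$. The term $j=3$ occurs
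only for $q=4$. Taking expectations therefore gives
\begin{equation}\label{eq:exp}
\begin{gathered}
  m:=\E[W]=1+\frac{\theta^2}2+\frac{\kappa\theta^3}6+O(\theta^q)\,,\\
  \E[YW]=\theta+O(\theta^2+\theta^{q-1})\,,\qquad \E[Y^2W]=1+o(1)\,.
\end{gathered}
\end{equation}

\subsection{Proof of (A1)}\label{sec:A1}
Define a probability measure by $d\Q=m^{-n}\e^{uS}\,d\P$. Since
$uS=\theta\sum_{l\le n}Y_{12l}$, the variables $Y_{12l}$, $l\le n$, are iid
under $\Q$. Let $\mu$ and $\sigma^2$ be the mean and variance of $S$ under
$\Q$. From \eqref{eq:exp} and $2\wedge(q-1)\ge q/2$ we get
\[
  \mu=\frac{\sqrt n\,\E[YW]}m=u+O\big(\sqrt{n\theta^q}\big)=u+o(1)\,,\qquad
  \sigma^2=\frac{\E[Y^2W]}m-\frac{(\E[YW])^2}{m^2}\to1\,.
\]
Also $\E_\Q[|Y|^q]\le\E[|Z|^qH]/m=O(1)$. Put $\delta:=1-2/q$, so that
$2<2+\delta\le q\wedge3$ and $un^{-\delta/2}=(n\theta^q)^{1/q}\to0$. The
Berry--Esseen inequality (Lemma~\ref{lem:BE}) now shows that, uniformly in
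$y\ge0$,
\[
  J_n(y):=u\,\Q\Big(u<S\le u+\frac yu\Big)
  =u\Big[\Phi\Big(\frac{u-\mu+y/u}\sigma\Big)
        -\Phi\Big(\frac{u-\mu}\sigma\Big)\Big]+o(1)\,.
\]
By the mean value theorem, $J_n(y)\to y/\sqrt{2\pi}$ and $J_n(y)\le y+1$.
Fubini's theorem and dominated convergence yield
\begin{equation}\label{eq:tail}
  \P(S>u)=m^n\,\E_\Q\big[\e^{-uS}\mathbf 1_{\{S>u\}}\big]
  =\frac{m^n\e^{-u^2}}u\int_0^\infty\e^{-y}J_n(y)\,dy
  \sim\frac{m^n\e^{-u^2}}{u\sqrt{2\pi}}\,.
\end{equation}

It remains to insert the constants. Both $u^3/(2\log\tilde p)$ and $d_{n,1}$
equal $\sqrt{2\log\tilde p}+o(1)$. Thus \eqref{eq:exp} and \eqref{eq:dn} give
\begin{align*}
  n\log m&=\frac{u^2}2+\frac{\kappa u^3}{6\sqrt n}+O(n\theta^q)
          =\frac{u^2}2+h\,d_{n,1}+o(1)\,,\\
  \frac{u^2}2&=\log\tilde p-\frac12\log(4\pi\log\tilde p)+h\,d_{n,1}+x+o(1)\,.
\end{align*}
Hence $\tilde p\,m^n\e^{-u^2}\sim\e^{-x}\sqrt{4\pi\log\tilde p}
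\sim\e^{-x}u\sqrt{2\pi}$, and (A1) follows from \eqref{eq:tail}.

\subsection{Proof of (A2)}\label{sec:A2}
Take $\vep:=1-2\rho\in(0,1]$ and $\alpha:=1+\vep$. The variables
$V_l:=\E[\e^{\theta Y_{12l}}\mid X_{1l}]-1$ are iid copies of
$V:=\E[W-1\mid X_{11}]$. Given $\x_1$, the summands of $S$ are independent, so
Markov's inequality gives $\Pi\le\e^{-u^2}\prod_{l\le n}(1+V_l)$. Therefore
\begin{equation}\label{eq:chernoff}
  \E[\Pi^\alpha]\le\e^{-\alpha u^2}\big(\E[(1+V)^\alpha]\big)^n\,.
\end{equation}

We have $(W-1)/\theta\to Z$ pointwise and $|W-1|/\theta\le|Z|H$, so this
convergence also holds in $L^q$. Consequently $V/\theta\to\E[Z\mid X_{11}]$ in
$L^q$. Together with \eqref{eq:exp} and \eqref{eq:rho}, and with $\delta$ as in
Section~\ref{sec:A1}, this gives
\[
  \E[V]=\tfrac12\theta^2+o(\theta^2)\,,\qquad
  \E[V^2]=\rho\,\theta^2+o(\theta^2)\,,\qquad
  \E[|V|^{2+\delta}]=o(\theta^2)\,.
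\]
For all $v\ge-1$,
\[
  (1+v)^\alpha\le1+\alpha v+\tfrac12\alpha\vep v^2+C|v|^{2+\delta}\,.
\]
This follows from Taylor's formula if $|v|\le1/2$, and from $\alpha\le2$ if
$|v|>1/2$. We obtain
\[
  \E[(1+V)^\alpha]\le1+\tfrac12\alpha\big(1+\vep\rho+o(1)\big)\theta^2\,.
\]
Inserting this in \eqref{eq:chernoff} and using $n\theta^2=u^2\sim4\log p$, we
find
\[
  \E[\Pi^{\alpha}]
  \le\exp\Big(-\tfrac12\alpha\big(1-\vep\rho+o(1)\big)u^2\Big)
  =p^{-2\alpha(1-\vep\rho)+o(1)}\,.
\]
Since $2\rho=1-\vep$, we have
$2\alpha(1-\vep\rho)=(1+\vep)(2-\vep+\vep^2)=2+\vep+\vep^3$. Hence
\[
  p^{2+\vep}\,\E[\Pi^{1+\vep}]\le p^{-\vep^3+o(1)}\to0\,.
\]
This proves (A2), and with it Theorem~\ref{thm:walk}.\qed

\section{Proofs of the remaining results}\label{sec:rest}

\subsection{Proof of Theorem \ref{thm:interpoint}}
Take $f(x,y)=(x-y)^2$. The variable $D:=(X_{11}-X_{21})^2$ has $\E[D]=2$ and
$\E[D^2]=2\E[X^4]+6$. With $v:=2(\E[X^4]+1)\ge4$ we thus have
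\[
  Z=\frac{D-2}{\sqrt v}\,,\qquad
  \max_{i<j}T_{ij}=\frac{M_{n,p}^2-2n}{\sqrt{nv}}\,.
\]
Since $\E[D-2\mid X_{11}]=X_{11}^2-1$, formula \eqref{eq:rho} gives
$\rho=(\E[X^4]-1)/v<1/2$.

Next, $|Z|\le1+2\max(X_{11}^2,X_{21}^2)$. Hence
$\E[\psi(|Z|)]\le2\E[\psi(1+2X^2)]$ for every nondecreasing $\psi\ge0$. So (B1)
implies (C1), and (B2) implies (C2) with $\eta/2$ in place of $\eta$. Finally,
under (B2) we have $\E[D^3]=2\E[X^6]+30\E[X^4]-20(\E[X^3])^2$, and therefore
\[
  \E[Z^3]=v^{-3/2}\big(2\E[X^6]+18\E[X^4]-20(\E[X^3])^2-20\big)\,.
\]
The two definitions of $\kappa$ thus agree, and Theorem~\ref{thm:walk} gives
the result.\qed

\subsection{Proof of Remark \ref{rem:compare}}\label{sec:remproof}
For part (2), let $T:=\max_{i<j}T_{ij}$ and $d_n':=d_n^{(-\kappa)}=d_n-2h$.
Then $d_n'/d_n\to1$ and
\[
  d_n'(T-d_n')=\frac{d_n'}{d_n}\,d_n(T-d_n)+2h\,d_n'\,,\qquad
  2h\,d_n'=(1+o(1))\,\frac{8\kappa(\log p)^{3/2}}{3\sqrt n}\,.
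\]
The first summand converges in distribution to $G$. The sum does so if and only
if the deterministic second summand tends to zero. For example, if $X$ is
standard normal and $\log p\sim n^{2/5}$, then (B2) holds with $r=2/3$ and
$\kappa=2\sqrt2$, and the sum tends to infinity in probability.

For part (3), note that the rate in (C1) was used only through
$\log p=O(\log n)$ and for the first claim in \eqref{eq:trunc}. For distances
we have $Z_{ijl}\le2\max(X_{il}^2,X_{jl}^2)$, so the probability in
\eqref{eq:trunc} is at most $np\,\P(2X^2>\tau)$. By \eqref{eq:markov} with
$2X^2$ in place of $Z$, this tends to zero whenever $np=O(n^{s/2})$.\qed

\appendix
\section{Technical tools}

\subsection{Poisson approximation}
The following argument is that of \cite{IRZZ}, specialized to pairs and
combined with the inequality $1\wedge t\le t^\vep$ for $t\ge0$.

\begin{lemma}\label{lem:poisson}
Let $\x_1,\ldots,\x_p$ be iid random vectors. For $i\ne j$ let
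$A_{ij}=\{(\x_i,\x_j)\in A\}$, where $A$ is a measurable set that is invariant
under exchange of the two arguments. Put $\beta=\P(A_{12})$ and
$\Pi=\P(A_{12}\mid\x_1)$. Then, for every $\vep\in(0,1]$,
\[
  \Big|\P\Big(\bigcap_{i<j}A_{ij}^c\Big)-(1-\beta)^{\tilde p}\Big|
  \le p^{2+\vep}\,\E[\Pi^{1+\vep}]\,.
\]
\end{lemma}

\begin{proof}
List the $\tilde p$ events in any order. Let $F_k$ be the event that none of
the first $k$ occurs, so that $\P(F_0)=1$. Fix $k$, and let $A_{ij}$ be the
$k$th event. Let $F\supset F_{k-1}$ be the event that no earlier event with
both indices outside $\{i,j\}$ occurs, and put $R:=F\setminus F_{k-1}$. As $F$
is independent of $A_{ij}$,
\begin{equation}\label{eq:step}
  \P(F_k)-(1-\beta)\P(F_{k-1})
  =\beta\,\P(F_{k-1})-\P(A_{ij}\cap F_{k-1})
  =\P(A_{ij}\cap R)-\beta\,\P(R)\,.
\end{equation}
On $R$, some $A_{it}$ or $A_{jt}$ with $t\notin\{i,j\}$ occurs. Given $\x_i$,
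the events $A_{it}$, $t\ne i$, are independent and equally likely, and the same
holds for $j$. Hence
\[
  \P(A_{ij}\cap R)\le2\,\E[\Pi\,(1\wedge p\Pi)]\le2p^\vep\,\E[\Pi^{1+\vep}]\,,
  \qquad
  \beta\,\P(R)\le2\beta\,(1\wedge p\beta)\le2p^\vep\beta^{1+\vep}\,.
\]
Jensen's inequality gives $\beta^{1+\vep}\le\E[\Pi^{1+\vep}]$. So the
difference in \eqref{eq:step} has absolute value at most
$2p^\vep\,\E[\Pi^{1+\vep}]$. Multiply \eqref{eq:step} by
$(1-\beta)^{\tilde p-k}$, sum over $1\le k\le\tilde p$, and use
$2\tilde p\le p^2$.
\end{proof}

\subsection{Normal approximation}
We use the Berry--Esseen inequality in the following classical form; see
\cite[Theorem~5.7]{P}.

\begin{lemma}\label{lem:BE}
Let $0<\delta\le1$, and let $\xi_1,\ldots,\xi_n$ be iid with mean $0$ and
variance $1$. Then
\[
  \sup_{t\in\R}\Big|\P\Big(\frac1{\sqrt n}\sum_{l=1}^n\xi_l\le t\Big)
  -\Phi(t)\Big|\le C_\delta\,\E[|\xi_1|^{2+\delta}]\,n^{-\delta/2}\,,
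\]
where $C_\delta$ depends only on $\delta$.
\end{lemma}

\end{document}
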